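\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{defn}{Definition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{notn}[defn]{Notation}
\newtheorem{rem}[defn]{Remark}
\newtheorem{exmpl}[defn]{Example}

\def\ms{\medskip}
\def\bs{\bigskip}
\def\noi{\noindent}
\def\pf{\noi{\it Proof.} }
\def\epf{\hfill$\diamondsuit$\ms}
\def\R{\mathbb R}
\def\cP{{\cal P}}
\def\e{\varepsilon}
\def\Top{\mathop{\rm top}}
\def\under{\backslash}

\begin{document}

\centerline{\Large\bf Weak Bruhat order on the faces of generalized}
\ms
\centerline{\Large\bf permutahedra: when products are intervals.}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noi{\bf Abstract.} {\it The weak Bruhat order of Palacios and Ronco induces a partial order on the faces of every deformation of a Coxeter permutahedron. We determine when their formula for products as sums over intervals remains true. For any finite Coxeter group, it holds in all the faces of the polytope if and only if it holds in rank two. For the symmetric groups, we classify all the sequences of fans, polytopal or not, which satisfy it. They correspond to the sets $U$ of binary words which contain $u$ and $v$ whenever they contain exactly one of $u0v$ and $u1v$. We decide which of these sequences come from polytopes and which give dendriform trialgebras. All these trialgebras are free, and their three operations are sums over intervals. Uncountably many of them do not come from lattice quotients of the weak order.}
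\ms

{\bf Introduction.} Let $\cP_n$ be the set of faces of the permutahedron of $S_n$. In \cite{PR}, P. Palacios and M. Ronco extended the weak Bruhat order of a finite Coxeter group to the faces of its permutahedron; for $S_n$ this order had appeared in \cite{KLNPS}. They proved that the shuffle product of two faces is a sum over an interval,
$$\gamma *\delta=\sum_{\gamma/\delta\,\leq_B\,\omega\,\leq_B\,\gamma\under\delta}\omega ,$$
and that the same is true of the three operations $\succ$, $\cdot$, $\prec$ into which $*$ splits (see also \cite{NT}). They also showed that these formulas pass to the faces of the associahedra, which span the free dendriform trialgebra on one generator. The case of vertices is due to J.-L. Loday and M. Ronco \cite{LR1}.

The result has since been extended to two kinds of polytopes.
\begin{enumerate}
\item {\it Lattice quotients.} N. Reading \cite{R1} attached fans to the lattice congruences of the weak order, and algebras to suitable sequences of congruences. For $S_n$ these fans are polytopal \cite{PS}. A. Dermenjian, C. Hohlweg and V. Pilaud \cite{DHP} proved that the order on faces is a lattice, and that every congruence of the weak order extends to it. This yields interval formulas on faces, as in \cite{PP}. The lattice property for other hyperplane arrangements is studied in \cite{DHMP}.
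\item {\it Nestohedra.} P.-L. Curien, B. Delcroix-Oger and J. Obradovi\'c \cite{CDO} recently ordered the faces of any nestohedron, extending the order on vertices studied in \cite{BM}. For suitable families of nestohedra they wrote the shuffle products as sums over intervals.
\end{enumerate}
Both extensions give sufficient conditions. Here we allow arbitrary fans coarsening the Coxeter fan, and look for conditions which are necessary as well. We prove the following results.
\begin{enumerate}
\item For any finite Coxeter group and any polytopal fan, the relation induced by $\leq_B$ is a partial order (Proposition \ref{ordered}). The interval formula holds in the fan and in all its stars if and only if a condition in rank two is satisfied (Theorem \ref{coxeter}).
\item A sequence of fans $(\Sigma_n)_{n\geq1}$ for the symmetric groups is partially ordered and satisfies the displayed formula if and only if it is defined by an {\it admissible} set $U$ of binary words (Theorem \ref{main}). This is the main result. A system of linear equations tells which of these sequences come from polytopes (Theorem \ref{polytopes}).
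\item If the endpoints of the intervals are not prescribed, there is a second exact condition. It characterizes the polytopal fans whose products are intervals in every polytopal refinement (Theorem \ref{regular}).
\item The sequence defined by $U$ gives a dendriform trialgebra if and only if $U$ contains all the words $00\dots0$. In this case the three operations are sums over intervals (Theorem \ref{three}), and the trialgebra is free on an explicit set of faces (Theorem \ref{free}).
\end{enumerate}
The sequences of \cite{PR} are given by the set of all words and by the set of the words $00\dots0$. Those of \cite{R1} are given by the sets closed under taking factors. The classification also contains uncountably many sequences of polytopes which are not lattice quotients, and fans which are not polytopal.

Section 1 deals with finite Coxeter groups, Section 2 with the classification, and Section 3 with trialgebras. The field $k$ is arbitrary.
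\bs

\section{Weak Bruhat order on a fan}

\begin{notn}\rm
\begin{enumerate}
\item $(W,S)$ is a finite Coxeter system acting on a Euclidean space $V$, with root system $\Phi$ and positive roots $\Phi^+$. The roots need not span $V$.
\item A {\it face} is a non-empty set $F$ obtained by prescribing the sign $\e_\beta(F)\in\{-1,0,1\}$ of $\langle x,\beta\rangle$ for every $\beta\in\Phi^+$. Faces correspond to the cosets of the standard parabolic subgroups, and $1_W$ corresponds to the face all of whose signs are $-1$. A face of codimension $0$ is a {\it chamber}, and a face of codimension $1$ is a {\it panel}.
\end{enumerate}
\end{notn}

We use the following description of the order $\leq_B$ of \cite{PR}, which is \cite[Theorem 3.14]{DHP} written with signs:
$$F\leq_BG\quad\hbox{if and only if}\quad \e_\beta(F)\leq\e_\beta(G)\ \hbox{ for all }\beta\in\Phi^+ .$$
By its definition, $\leq_B$ is generated by the relations $F\leq_BG$ in which one of the two faces lies in the closure of the other.

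\begin{defn}\rm
A {\it fan for $W$} is a complete polyhedral fan $\Sigma$ in $V$ whose cones are unions of faces. Its {\it cells} are the relative interiors of its cones, and $[F]$ denotes the cell containing $F$. A panel is a {\it wall} of $\Sigma$ if the two chambers next to it lie in different cells.

The relation $\leq_B$ on cells is the transitive relation generated by $[F]\leq_B[G]$ for $F\leq_BG$. The fan is {\it ordered} if this relation is antisymmetric. It is {\it polytopal} if it is the normal fan of a polytope.
\end{defn}

We say that $\Sigma$ {\it refines} $T$ if every cell of $\Sigma$ lies in a cell of $T$. The cells of the common refinement of several fans are the non-empty intersections of their cells, and its walls are all their walls.

\begin{lem}\label{walls}
A fan $\Sigma$ refines a fan $T$ if and only if every wall of $T$ is a wall of $\Sigma$. In particular, a fan is determined by its walls.
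\end{lem}

\pf The condition is clearly necessary. Suppose that it holds. Two chambers in an open cell of $\Sigma$ are joined by a generic segment inside this cell. The segment crosses no wall of $\Sigma$, hence no wall of $T$. So every maximal cone of $\Sigma$, and therefore every cone, lies in a cone of $T$. Finally, the relative interior of a convex subset of a polyhedral cone lies in the relative interior of a single face of that cone. \epf

\begin{lem}\label{convex}
\begin{enumerate}
\item The common refinement of ordered fans is ordered.
\item Let $\Sigma$ refine an ordered fan $T$, and let $A$ be a cell of $T$. Suppose that $a,b\subseteq A$ are faces such that $[a]\leq_B[E]\leq_B[b]$ in $\Sigma$ for every face $E\subseteq A$. Then $A$ is the union of the cells $C$ of $\Sigma$ with $[a]\leq_BC\leq_B[b]$.
\end{enumerate}
\end{lem}

\pf If $\Sigma$ refines $T$, the map sending a cell of $\Sigma$ to the cell of $T$ containing it preserves $\leq_B$. If $T$ is ordered, this map is constant on any cycle, which gives 1. It also sends any cell between $[a]$ and $[b]$ to $A$, which gives 2. \epf

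Arguments of this kind are used in \cite{LR1} and \cite{R1}, and for Young tableaux in \cite{Ta}. On the vertices of a polytope, antisymmetry follows from a generic linear form (cf. \cite{BM}). The next proof extends this to all faces.

\begin{prop}\label{ordered}
Every polytopal fan for $W$ is ordered.
\end{prop}

\pf Let $\Sigma$ be the normal fan of $Q$, and let $Q^x$ be the part of $Q$ on which $\langle x,\cdot\rangle$ is maximal. Two points $x,y$ lie in the same cell exactly when $Q^x=Q^y$. Each chamber $C$ gives a vertex $v(C)$. When $C$ crosses a panel of $\beta^\perp$ from the negative to the positive side, $v(C)$ changes by a non-negative multiple of $\beta$. Fix $c$ with $\langle c,\beta\rangle>0$ for all $\beta\in\Phi^+$. Then $\langle c,v(C)\rangle$ is weakly increasing for the weak order, and $c$ is not constant on any edge of $Q$.

For a face $F$ and $x\in F$, let $F_\downarrow$ and $F_\uparrow$ be the chambers containing $x-\eta c$ and $x+\eta c$, for small $\eta>0$. They are obtained by replacing the zero signs of $F$ by $-1$ and by $1$, respectively. The vertices $v(F_\downarrow)$ and $v(F_\uparrow)$ are those of $Q^x$ at which $c$ is minimal and maximal. Hence
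$$h(F):=\langle c,v(F_\downarrow)\rangle+\langle c,v(F_\uparrow)\rangle$$
depends only on $[F]$, and both terms are weakly increasing in $F$.

It suffices to show that $F\leq_BG$ and $h(F)=h(G)$ imply $[F]=[G]$. We may assume that one of the two faces lies in the closure of the other. Suppose that $G$ lies in the closure of $F$, and take $x\in F$ and $y\in G$. Then $Q^x\subseteq Q^y$, and the equality of $h$ shows that the $c$-maximal vertex $v$ of $Q^y$ belongs to $Q^x$. Any vertex $u$ of $Q^y$ is joined to $v$ by a $c$-increasing path of edges of $Q^y$. Each step is a positive multiple of a root $\beta\in\Phi^+$ with $\e_\beta(G)=0$, and so with $\e_\beta(F)\leq0$. Therefore $\langle x,u\rangle\geq\langle x,v\rangle$, so that $u\in Q^x$. Thus $Q^x=Q^y$. The other case is symmetric, using the $c$-minimal vertex. \epf

Let $J\subseteq S$. The group $W_J$ acts on the same space $V$, with root system $\Phi_J$. Fix a vector $o_J$ orthogonal to $\Phi_J$ and negative on $\Phi^+\setminus\Phi_J$. For a face $F$ of $W_J$ and $x\in F$, let $F^-$ and $F^+$ be the faces of $W$ containing $o_J+\eta x$ and $-o_J+\eta x$, for small $\eta>0$. They have the signs of $F$ on $\Phi_J^+$, and constant sign $-1$, respectively $1$, on the other positive roots. So a face $E$ of $W$ lies in $F$ if and only if $F^-\leq_BE\leq_BF^+$. It follows that a fan for $W_J$ has the same relation $\leq_B$ when it is regarded as a fan for $W$.

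The {\it star} of $\Sigma$ at $z\in V$ is the fan in which $x$ and $y$ lie in the same cell when $z+\eta x$ and $z+\eta y$ lie in the same cell of $\Sigma$ for small $\eta>0$. It is a fan for the Coxeter system with positive roots $\Phi_z^+:=\Phi^+\cap z^\perp$. If $\Sigma$ is the normal fan of $Q$, the star is the normal fan of $Q^z$. The star at $0$ is $\Sigma$.

\begin{defn}\rm
\begin{enumerate}
\item A fan $\Sigma$ satisfies the {\it interval formula} for $J\subseteq S$ if there is a fan $T$ for $W_J$ such that, for every face $F$ of $W_J$, the cell of $T$ containing $F$ is the union of the cells $C$ of $\Sigma$ with $[F^-]\leq_BC\leq_B[F^+]$.
\item A fan $\Sigma$ is {\it balanced} if, for every point $z$ in a face of codimension two and each of the two simple roots $\beta$ of $\Phi_z^+$, the two panels of $\beta^\perp$ which meet at $z$ are both walls or neither is.
\end{enumerate}
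\end{defn}

In Reading's language, a fan is balanced when its walls form a union of shards. The fans of lattice congruences satisfy forcing conditions in addition.

\begin{thm}\label{coxeter}
For a polytopal fan $\Sigma$, the following conditions are equivalent.
\begin{enumerate}
\item Every star of $\Sigma$, including $\Sigma$, satisfies the interval formula for every subset of its simple reflections.
\item This holds for the stars at the faces of codimension two.
\item $\Sigma$ is balanced.
\end{enumerate}
\end{thm}

\pf Clearly 1 implies 2. Assume 2. We work in a star of rank two, with $J$ consisting of the reflection in a simple root $\beta$. Let $F=\beta^\perp$, and let $F_1,F_2$ be the two open half-spaces it bounds. The panels to be compared are $F^-$ and $F^+$, and $F^\pm$ separates the chambers $F_1^\pm$ and $F_2^\pm$. If $F$ is a wall of $T$, then $F_1$ and $F_2$ are unions of cells, so both panels are walls. Otherwise $F_1$ and $F_2$ lie in one cell of $T$, and the two intervals coincide. The star is ordered by Proposition \ref{ordered}, so $[F_1^\pm]=[F_2^\pm]$ and neither panel is a wall. This proves 3.

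Assume 3. The stars of $\Sigma$ are again polytopal and balanced, so it is enough to prove the formula for $\Sigma$. Let $F\subseteq\beta^\perp$ be a panel of $W_J$, with $\beta\in\Phi_J^+$. We claim that the panels of $W$ contained in $F$ are all walls or none is. Since $F$ is convex and open in $\beta^\perp$, two of these panels are joined by a segment in $F$ which meets only faces of codimension at most two. Let $z$ be a point where it crosses a face of codimension two. The only root of $\Phi_z^+$ in $\Phi_J$ is $\beta$, so $o_J$ vanishes on $\beta$ and is negative on the other roots of $\Phi_z^+$. Hence $\beta$ is not a positive combination of these roots, and it is simple in $\Phi_z^+$. The claim follows from 3.

Let $T^-$ and $T^+$ be the stars of $\Sigma$ at $o_J$ and $-o_J$. They are fans for $W_J$. Two faces $F,G$ lie in the same cell of $T^\pm$ exactly when $[F^\pm]=[G^\pm]$, and a panel $F$ is a wall of $T^\pm$ exactly when $F^\pm$ is a wall of $\Sigma$. By the claim and Lemma \ref{walls}, $T^-$ and $T^+$ are the same fan $T$, and $\Sigma$ refines it. The fan $T$ is polytopal, hence ordered.

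Let $A$ be the cell of $T$ containing a face $F$ of $W_J$. A face $E\subseteq A$ of $W$ lies in a face $G\subseteq A$ of $W_J$, so
$$[F^-]=[G^-]\leq_B[E]\leq_B[G^+]=[F^+].$$
Lemma \ref{convex} gives the formula. \epf
\bs

\section{Symmetric groups}

For $S_n$ we take $V=\R^n$, with positive roots $e_i-e_j$ for $i<j$. The set $\cP_n$ of faces is the set of surjections $\gamma:\{1,\dots,n\}\to\{1,\dots,r\}$, for $1\leq r\leq n$, and $\e_{ij}(\gamma)$ is the sign of $\gamma(i)-\gamma(j)$. For an interval $I$ of $\{1,\dots,n\}$, the restriction $\gamma|_I\in\cP_{|I|}$ is the face given by the coordinates in $I$. Restriction preserves $\leq_B$.

We identify a union of faces with the sum of these faces in $k[\cP_\infty]:=\bigoplus_{n\geq1}k[\cP_n]$. For $\gamma\in\cP_p$ and $\delta\in\cP_q$, the shuffle product $\gamma*\delta$ is then the cartesian product of $\gamma$ and $\delta$ in $\R^p\times\R^q$. We write $\gamma/\delta$ and $\gamma\under\delta$ for the faces of this product in which the first $p$ coordinates are all smaller, respectively all larger, than the last $q$. These are the faces $F^-$ and $F^+$ for the subgroup $S_p\times S_q$.

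\begin{defn}\rm
Let $\Sigma_n$ be a fan for $S_n$, for each $n\geq1$. The sequence $(\Sigma_n)$ has the {\it interval property} if every $\Sigma_n$ is ordered and, for all $\gamma\in\cP_p$ and $\delta\in\cP_q$,
\begin{equation}\label{formula}
[\gamma]*[\delta]=\sum_{[\gamma/\delta]\,\leq_B\,C\,\leq_B\,[\gamma\under\delta]}C ,
\end{equation}
where $C$ runs over cells of $\Sigma_{p+q}$.
\end{defn}

Palacios and Ronco proved this property for the permutahedra and the associahedra.

\subsection{The fans associated to a set of words}

A panel has exactly two equal coordinates $x_i=x_j$. Its {\it label} is $(i,j|K)=(j,i|K)$, where $K$ is the set of indices $l$ with $x_l>x_i$. We need the theorem of Morton, Pachter, Shiu, Sturmfels and Wienand \cite[Section 3]{MPSSW}. It says that whether a panel is a wall of a fan depends only on its label. It also says that a set $M$ of labels is the set of non-walls of a fan if and only if
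\begin{equation}\label{sg}
(i,j|K\cup l),\ (i,l|K)\in M\quad\Longrightarrow\quad(i,j|K),\ (i,l|K\cup j)\in M .
\end{equation}

For $i<j$, the {\it word} of $(i,j|K)$ is $w_{i+1}\dots w_{j-1}$, where $w_l=1$ if $l\in K$ and $w_l=0$ otherwise. It is the arc of the panel in the sense of \cite{R2}, up to translation. We write $0^*$ for the set of words with no letter $1$, including the empty word.

\begin{defn}\rm
A set $U$ of words in the letters $0$ and $1$ is {\it admissible} if, whenever exactly one of $u0v$ and $u1v$ belongs to $U$, both $u$ and $v$ belong to $U$.
\end{defn}

\begin{lem}\label{exist}
A set $U$ is admissible if and only if, for every $n$, there is a fan $\Sigma_n^U$ whose walls are the panels with word in $U$.
\end{lem}

\pf Let $M$ be the set of labels whose word is not in $U$. Take $a<b<c$ and $K$ disjoint from $\{a,b,c\}$. The labels $(a,b|K)$ and $(a,b|K\cup c)$ have the same word $u$. The labels $(b,c|K)$ and $(b,c|K\cup a)$ have the same word $v$. The words of $(a,c|K)$ and $(a,c|K\cup b)$ are $u0v$ and $u1v$.

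Consider (\ref{sg}) with $\{i,j,l\}=\{a,b,c\}$. For $i=b$ it always holds. For $i=a$, its two instances say that if $u\notin U$, then $u0v$ and $u1v$ are both in $U$ or both outside. For $i=c$ they say the same under the hypothesis $v\notin U$. Every pair of words $u,v$ occurs for some $n$. \epf

In the next two statements $U$ is admissible, and cells are those of the fans $\Sigma_n^U$.

\begin{lem}\label{local}
Let $\gamma,\delta\in\cP_n$.
\begin{enumerate}
\item If $[\gamma]=[\delta]$, then $[\gamma|_I]=[\delta|_I]$ for every interval $I$.
\item Let ${\cal I}$ be a family of intervals. Suppose that $[\gamma|_I]=[\delta|_I]$ for all $I\in{\cal I}$, and that $\e_{ij}(\gamma)=\e_{ij}(\delta)$ for each pair $i<j$ contained in no member of ${\cal I}$. Then $[\gamma]=[\delta]$.
\end{enumerate}
\end{lem}

\pf Let $T_I$ be the inverse image of $\Sigma^U_{|I|}$ under the projection $\R^n\to\R^I$. Its walls are the panels $(i,j|K)$ with $i,j\in I$ and word in $U$. By Lemma \ref{walls}, $\Sigma_n^U$ refines $T_I$, which is 1. By the same lemma, $\Sigma_n^U$ is refined by the common refinement of the $T_I$, for $I\in{\cal I}$, and of the hyperplanes $x_i=x_j$ for the remaining pairs. This is 2. \epf

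We keep the notation $T_I$. Since restriction preserves $\leq_B$, the fan $T_I$ is ordered as soon as $\Sigma^U_{|I|}$ is.

\begin{prop}\label{Uordered}
The fans $\Sigma_n^U$ are ordered, whether or not they are polytopal.
\end{prop}

\pf We use induction on $n$, the case $n=1$ being trivial. Let $T$ be the common refinement of $T_{\{1,\dots,n-1\}}$ and $T_{\{2,\dots,n\}}$. It is ordered, so any cycle of cells of $\Sigma_n^U$ lies in a single cell $A$ of $T$.

For a cell $C\subseteq A$, let $\e(C)$ be the set of values of $\e_{1n}$ on $C$. Since $C$ is convex, $\e(C)$ is an interval of $\{-1,0,1\}$. By Lemma \ref{local}(2), distinct cells in $A$ have disjoint sets $\e(C)$. If $\gamma\leq_B\delta$ lie in distinct cells of $A$, then $\e([\gamma])$ lies entirely below $\e([\delta])$. So there is no non-trivial cycle. \epf

\subsection{The classification}

\begin{thm}\label{main}
A sequence of fans $(\Sigma_n)_{n\geq1}$ has the interval property if and only if $\Sigma_n=\Sigma_n^U$ for all $n$, for some admissible set $U$. The set $U$ is unique.
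\end{thm}

\pf Let $U$ be admissible. The fans $\Sigma_n^U$ are ordered by Proposition \ref{Uordered}. The set $[\gamma]*[\delta]$ is a cell of the ordered fan $\Sigma_p^U\times\Sigma_q^U$, which is refined by $\Sigma_{p+q}^U$. Let $\omega$ be a face of this cell, with restrictions $\gamma'$ and $\delta'$ to the first $p$ and the last $q$ coordinates. Then $\gamma'/\delta'\leq_B\omega\leq_B\gamma'\under\delta'$. Lemma \ref{local}(2) gives $[\gamma'/\delta']=[\gamma/\delta]$ and $[\gamma'\under\delta']=[\gamma\under\delta]$. Formula (\ref{formula}) follows from Lemma \ref{convex}.

Conversely, suppose that $(\Sigma_n)$ has the interval property. By (\ref{formula}), the set $[\gamma]*[\delta]$ is a union of cells, of which $[\gamma/\delta]$ is the least and $[\gamma\under\delta]$ the greatest. The products $[\gamma]*[\delta]$ partition $\R^{p+q}$, and least and greatest elements are unique. Hence the three conditions
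\begin{equation}\label{equiv}
[\gamma/\delta]=[\gamma'/\delta'],\qquad[\gamma\under\delta]=[\gamma'\under\delta'],\qquad([\gamma],[\delta])=([\gamma'],[\delta'])
\end{equation}
are equivalent, for $\gamma,\gamma'\in\cP_p$ and $\delta,\delta'\in\cP_q$.

Let $(i,j|K)$ be a label for $S_n$ with $i<j<n$. Choose chambers $\gamma,\gamma'$ of $S_{n-1}$ on the two sides of a panel labelled $(i,j|K\setminus n)$, and let $(1)$ be the element of $\cP_1$. If $n\in K$, then $\gamma/(1)$ and $\gamma'/(1)$ are on the two sides of a panel labelled $(i,j|K)$. If $n\notin K$, the same holds for $\gamma\under(1)$ and $\gamma'\under(1)$. By (\ref{equiv}), the label $(i,j|K)$ gives walls of $\Sigma_n$ if and only if $(i,j|K\setminus n)$ gives walls of $\Sigma_{n-1}$. In the same way, using $(1)\under\gamma$ and $(1)/\gamma$, we may delete the first coordinate when $i>1$.

After deleting all the coordinates outside $\{i,\dots,j\}$, we see that whether a panel is a wall depends only on its word. Let $U$ be the set of words of walls. It is admissible by Lemma \ref{exist}, and $\Sigma_n=\Sigma_n^U$ by Lemma \ref{walls}. Uniqueness is clear, since every word is the word of a panel. \epf

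\begin{rem}\rm
The converse used (\ref{formula}) only for $p=1$ and for $q=1$. So, for ordered fans, these cases imply all the others.
\end{rem}

\subsection{Polytopes}

For a function $f$ on the subsets of $\{1,\dots,n\}$, put $\partial_if(K):=f(K\cup i)-f(K\setminus i)$. These operators commute. By the correspondence between generalized permutahedra and submodular functions (see \cite[Section 4]{MPSSW}), a fan is polytopal if and only if there is an $f$ such that $-\partial_i\partial_jf(K)$ is positive when $(i,j|K)$ labels a wall, and zero for the other labels.

\begin{thm}\label{polytopes}
Let $U$ be admissible. The fans $\Sigma_n^U$ are all polytopal if and only if there is a real function $g$ on words, positive on $U$ and zero elsewhere, such that:
\begin{enumerate}
\item $g(u0v)=g(u1v)$ whenever $u\notin U$ or $v\notin U$;
\item $g(u0y0v)+g(u1y1v)=g(u0y1v)+g(u1y0v)$ whenever $y\notin U$.
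\end{enumerate}
\end{thm}

\pf Suppose that $\Sigma_n^U$ is given by a function $f$. For a word $w$ of length $n-2$, put $g(w):=-\partial_1\partial_nf(K)$, where $(1,n|K)$ has word $w$.

Consider the words $u0v$ and $u1v$, which differ at the coordinate $l$. If $u\notin U$, then $\partial_1\partial_lf$ vanishes at $K$ and at $K\cup n$. So $\partial_l\partial_1\partial_nf(K)=0$, which is equation 1. The case $v\notin U$ is symmetric. In equation 2, let $l<m$ be the two coordinates which vary. If $y\notin U$, then $\partial_l\partial_mf$ vanishes at $K$, $K\cup1$, $K\cup n$ and $K\cup\{1,n\}$. So $\partial_l\partial_m\partial_1\partial_nf(K)=0$, which is equation 2.

Conversely, let $g$ be given and fix $n$. For $a<b$, put $f_{ab}(K):=0$ unless $a,b\in K$. If $a,b\in K$, put $f_{ab}(K):=-g(w)$, where $w$ is the word of $(a,b|K\setminus\{a,b\})$. Let $(i,j|K)$ be a label with $i<j$ and word $y$. The number $-\partial_i\partial_jf_{ab}(K)$ is zero unless $a\leq i<j\leq b$, and it equals $g(y)$ if $(a,b)=(i,j)$. In the remaining cases it is either zero or of the form
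$$\begin{array}{ll}
g(y1v)-g(y0v)&\hbox{if }a=i,\ j<b,\\
g(u1y)-g(u0y)&\hbox{if }a<i,\ j=b,\\
g(u1y1v)-g(u1y0v)-g(u0y1v)+g(u0y0v)\quad&\hbox{if }a<i,\ j<b.
\end{array}$$
All these numbers vanish if $y\notin U$. Put $f:=\sum_{a<b}\eta^{b-a}f_{ab}$. Then $-\partial_i\partial_jf(K)$ is zero if $y\notin U$, and equals $\eta^{j-i}(g(y)+O(\eta))$ if $y\in U$. Any small enough $\eta>0$ gives the required function. \epf

The idea of giving rapidly decreasing weights to longer arcs comes from Pilaud and Santos \cite{PS}.

\begin{exmpl}\label{examples}\rm
\begin{enumerate}
\item The set of all words gives the permutahedra. Let $\Top(\gamma)$ be the set of indices at which $\gamma$ is maximal. The planar tree $\Gamma(\gamma)$ of \cite{PR} records exactly the sets $\Top(\gamma|_I)$, for all intervals $I$. So its fibres are the cells of the fan whose walls have their word in $0^*$, and $U=0^*$ gives the associahedra.

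\item By \cite[Corollary 4.5]{R2}, the fans $\Sigma_n^U$ all come from lattice congruences if and only if $U$ is closed under taking factors (subwords of consecutive letters). In this case the indicator function of $U$ satisfies Theorem \ref{polytopes}, and we recover the theorem of \cite{PS} for these sequences.

\item For any set $D$ of positive integers, let $U_D$ consist of $0^*$ and of all words whose length lies in $D$. It is admissible. The fan $\Sigma_n^{U_D}$ is the normal fan of the Minkowski sum of the associahedron and of the segments $[e_i,e_j]$ with $j-i-1\in D$. The set $U_D$ is closed under factors only when $D$ is an initial segment. This gives uncountably many sequences of polytopes which have the interval property and are not lattice quotients.

\item Let $U$ consist of $0^*$, of the four words of length two, and of $001$, $100$, $011$, $110$. The only words of length at most two outside $U$ is $1$. To check admissibility in length three, it is therefore enough to note that $u0v$ and $u1v$ have the same status when $u,v$ are letters other than $u=v=0$. In the other lengths, a pair with exactly one member in $U$ has $u,v\in0^*$. So $U$ is admissible. Equation 2 with $y=1$ would give $0=g(010)+g(111)=g(011)+g(110)>0$. Hence $\Sigma_5^U$ is not polytopal.
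\end{enumerate}
\end{exmpl}

\subsection{Intervals with other endpoints}

A product of cells may be an interval whose endpoints are given only by well chosen faces $\gamma$ and $\delta$. We now determine when this happens independently of the fan in which the product is expanded.

For a cell $A$, write $a\preceq b$ if $x_a\leq x_b$ on $A$. The cell consists of the points $x$ with $x_a=x_b$ when $a\preceq b\preceq a$, and $x_a<x_b$ when $a\preceq b$ and $b\not\preceq a$. Following Bj\"orner and Wachs \cite{BW}, who treated the case of open cells, we call $A$ {\it regular} if
$$a\preceq b\ \hbox{ implies }\ a\preceq j\ \hbox{ or }\ j\preceq b,\quad\hbox{for every integer $j$ between $a$ and $b$.}$$

\begin{thm}\label{regular}
Let $T'$ and $T''$ be polytopal fans for $S_p$ and $S_q$. The following conditions are equivalent.
\begin{enumerate}
\item For every polytopal fan $\Sigma$ for $S_{p+q}$ refining $T'\times T''$, each product $A*B$ of a cell of $T'$ and a cell of $T''$ is the sum of the cells of an interval of $\Sigma$.
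\item The open cells of $T'$ and $T''$ are regular.
\end{enumerate}
\end{thm}

\pf Assume 1, and take for $\Sigma$ the fan of the permutahedron. By restriction, every cell $A$ of $T'$ or $T''$ has a least face $\sigma$ and a greatest face $\tau$. Let $A$ be open, let $a\preceq b$, and let $a<j<b$. Then $\tau(a)<\tau(b)$, so $\e_{aj}(\tau)=-1$ or $\e_{jb}(\tau)=-1$. As $\tau$ is the greatest face, this sign is $-1$ on all of $A$. The case $b<j<a$ is the same, with $\sigma$. So $A$ is regular.

Assume 2. Every cone is the intersection of the maximal cones containing it, so its preorder is the transitive closure of the union of theirs. Consider a chain from $a$ to $b$ in this union. If $j$ lies between $a$ and $b$, then either $j$ belongs to the chain or some step of the chain jumps over $j$. In both cases $a\preceq j$ or $j\preceq b$. So all the cells are regular.

Given a regular cell, write $a\to b$ if $a<b$ and $a,b$ are incomparable for $\preceq$. The union of $\preceq$ and $\to$ is a total relation. We check that it is transitive.
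\begin{itemize}
\item If $a\to b\to c$, then $b$ lies between $a$ and $c$. By regularity $a$ and $c$ are incomparable, so $a\to c$.
\item If $a\preceq b\to c$, then $c\preceq a$ is impossible. So is $c\to a$, for then $c$ would lie between $b$ and $a$ and be incomparable to both. Hence $a\preceq c$ or $a\to c$.
\item The case $a\to b\preceq c$ is symmetric.
\end{itemize}
This total preorder defines a face of the cell. Every sign which is not constant on the cell equals $-1$ on this face, so it is the least face. Symmetrically there is a greatest face.

If $\sigma,\sigma'$ are the least faces of $A,B$ and $\tau,\tau'$ the greatest ones, then every face of $A*B$ lies between $\sigma/\sigma'$ and $\tau\under\tau'$. The fan $T'\times T''$ is ordered by Proposition \ref{ordered}, and Lemma \ref{convex} gives 1. \epf

For instance, take a hypergraph on $\{1,\dots,p\}$ such that the connected components of each of its restrictions lie one to the left of another. The open cells of the normal fan of its nestohedron are given by rooted forests, with $a\preceq b$ when $a$ is a descendant of $b$. An integer $j$ between $a$ and $b$ must then be comparable to $b$, so these cells are regular. Theorem \ref{regular} thus applies to such nestohedra (compare \cite{CDO}), and it requires none of the three polytopes to be a nestohedron or to be simple.

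\begin{exmpl}\label{counter}\rm
Let $U=U_{\{3\}}$. The open cell
$$A=\{x_1<x_5<x_4<x_2,\ x_3<x_4\}$$
of $\Sigma_5^U$ is not regular, since $1\preceq5$ and $3$ is comparable to neither. So Theorem \ref{main} covers cells which are not intervals of $\cP_n$.

Now take $\Sigma_n=\Sigma_n^U$ for $n\leq5$, and the fan of the permutahedron for $n\geq6$. The cells of this sequence of polytopal fans span a subalgebra, and even a dendriform trialgebra by Lemma \ref{top} below. But $A*(1)$ is not an interval of $\cP_6$. So the theorem of Palacios and Ronco does not extend to all such sequences, even if the endpoints are left free.
\end{exmpl}
\bs

\section{Dendriform trialgebras}

The operations $\gamma\succ\delta$, $\gamma\cdot\delta$ and $\gamma\prec\delta$ of \cite{PR} are the parts of $\gamma*\delta$ in which the largest of the first $p$ coordinates is respectively smaller than, equal to, and larger than the largest of the last $q$. They make $k[\cP_\infty]$ a dendriform trialgebra. For $U$ admissible, let ${\cal A}^U$ be the subalgebra of $(k[\cP_\infty],*)$ spanned by the cells of the fans $\Sigma_n^U$.

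\subsection{The three operations}

\begin{lem}\label{top}
The space ${\cal A}^U$ is closed under $\succ$, $\cdot$ and $\prec$ if and only if $0^*\subseteq U$. In this case $\Top$ is constant on every cell.
\end{lem}

\pf The level sets of $\Top$ are the cells of the normal fan of the simplex. Its walls are the panels $(i,j|\emptyset)$, whose words lie in $0^*$. If $0^*\subseteq U$, Lemma \ref{walls} shows that $\Top$ is constant on cells. Then each cell of $A*B$ lies in one of the three parts of the product.

Conversely, suppose that ${\cal A}^U$ is closed under $\succ$. It contains $\R^{n-1}$, the sum of all the cells of degree $n-1$. So it contains $\R^{n-1}\succ(1)$, the set where $x_n$ exceeds all the other coordinates. Hence the panels $(1,n|\emptyset)$ are walls, for every $n\geq2$. \epf

From now on $U$ is admissible and contains $0^*$.

\begin{notn}\rm
Let $\gamma_1,\dots,\gamma_m$ be faces, placed on consecutive blocks of coordinates, and let $N$ be a non-empty subset of $\{1,\dots,m\}$. Let $M$ be the union of the sets $\Top(\gamma_r)$ for $r\in N$, each shifted to its block.
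\begin{enumerate}
\item $\lfloor\gamma_1,\dots,\gamma_m\rfloor_N$ is the face with restrictions $\gamma_1,\dots,\gamma_m$ and top set $M$, such that $\e_{ij}=-1$ whenever $i<j$ lie in different blocks and outside $M$. The face $\lceil\gamma_1,\dots,\gamma_m\rceil_N$ is defined in the same way with $\e_{ij}=1$.
\item For cells $A_1,\dots,A_m$, the set $\langle A_1,\dots,A_m\rangle_N$ consists of the points of $A_1*\dots*A_m$ whose largest coordinate is attained exactly in the blocks indexed by $N$.
\end{enumerate}
\end{notn}

For $m=2$ and $N=\{2\}$, $\{1,2\}$, $\{1\}$, the set $\langle A,B\rangle_N$ is $A\succ B$, $A\cdot B$, $A\prec B$ respectively. The faces $\lfloor\gamma,\delta\rfloor_N$ and $\lceil\gamma,\delta\rceil_N$ are then the endpoints found in \cite{PR}.

\begin{thm}\label{three}
The cells of $\lfloor\gamma_1,\dots,\gamma_m\rfloor_N$ and $\lceil\gamma_1,\dots,\gamma_m\rceil_N$ depend only on the cells $[\gamma_r]$, and
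$$\langle[\gamma_1],\dots,[\gamma_m]\rangle_N=\sum_{[\lfloor\gamma_1,\dots,\gamma_m\rfloor_N]\,\leq_B\,C\,\leq_B\,[\lceil\gamma_1,\dots,\gamma_m\rceil_N]}C .$$
In particular, the three operations of ${\cal A}^U$ are sums over intervals.
\end{thm}

\pf In both faces, the signs between different blocks depend only on $M$, which depends only on the cells $[\gamma_r]$. The first assertion follows from Lemma \ref{local}(2).

The left-hand side consists of the points with restrictions in the cells $[\gamma_r]$ and with top set $M$. So it is a cell of the common refinement $T$ of the fans $T_I$, for the blocks $I$, and of the normal fan of the simplex. The fan $T$ is ordered by Propositions \ref{ordered} and \ref{Uordered} and Lemma \ref{convex}, and $\Sigma_n^U$ refines it.

Let $\omega$ be a face of this cell, with restrictions $\omega_r$. All its signs involving an index of $M$ are determined by $M$. Hence
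$$\lfloor\omega_1,\dots,\omega_m\rfloor_N\leq_B\omega\leq_B\lceil\omega_1,\dots,\omega_m\rceil_N .$$
The first assertion and Lemma \ref{convex} complete the proof. \epf

We may therefore write $\lfloor A_1,\dots,A_m\rfloor_N$ for cells $A_r$. This cell is weakly increasing in $A_r$ for each $r\notin N$, because the signs between different blocks do not depend on such an argument.

\subsection{Freeness}

The trialgebra ${\cal A}^{0^*}$ is free on one generator \cite{LR2,PR}. The freeness of $k[\cP_\infty]$ was proved by Burgunder, Curien and Ronco \cite{BCR}, and combinatorially by Vong \cite{Vo}. We treat all the ${\cal A}^U$ at once by looking at leading terms. No coproduct is needed.

\begin{defn}\rm
An integer $p$ with $1\leq p<n$ is a {\it cut} of $\gamma\in\cP_n$ if $\e_{ij}(\gamma)=-1$ whenever $i\leq p<j$ and $i,j\notin\Top(\gamma)$. It is a cut of a cell if it is a cut of some face of this cell. A cell without cuts is {\it irreducible}.
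\end{defn}

\begin{lem}\label{decomp}
Every cell $C$ has a unique expression
$$C=\lfloor B_0,G_1,B_1,\dots,G_l,B_l\rfloor_N,\qquad l\geq1,$$
in which the $G_r$ are irreducible cells, each $B_r$ is a cell or is omitted, and $N$ indexes the $G_r$.
\end{lem}

\pf A set $Z\subseteq\{1,\dots,n-1\}$ divides $\{1,\dots,n\}$ into consecutive blocks $I_1,\dots,I_m$. For $\gamma\in\cP_n$, put
$$\pi_Z(\gamma):=\lfloor\gamma|_{I_1},\dots,\gamma|_{I_m}\rfloor_N,$$
where $N$ indexes the blocks which meet $\Top(\gamma)$. The map $\pi_Z$ keeps the top set, and only resets to $-1$ the signs between indices outside the top set and in different blocks. So it is the composite of the maps $\pi_{\{p\}}$ for $p\in Z$, and $\pi_{\{p\}}(\gamma)=\gamma$ exactly when $p$ is a cut of $\gamma$. By Lemma \ref{local}(1) and Theorem \ref{three}, these maps act on cells. It follows that $\pi_Z(C)=C$ whenever $Z$ consists of cuts of $C$.

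Next let $C=\lfloor A_1,\dots,A_m\rfloor_N$ be any expression. The boundaries between its blocks are cuts of $C$. For $r\in N$, a position inside the $r$-th block is a cut of $C$ if and only if it is a cut of $A_r$. Indeed, the top set of $A_r$ is the part of $\Top(C)$ in this block. So a face of $C$ with this cut restricts to a face of $A_r$ with this cut. Conversely, a face $\gamma_r$ of $A_r$ with this cut gives a face $\lfloor\gamma_1,\dots,\gamma_m\rfloor_N$ of $C$ with this cut.

Now divide $\{1,\dots,n\}$ at all the cuts of $C$, and call a block {\it high} if it meets $\Top(C)$. Let $Z$ be the set of cuts adjacent to a high block. The equality $C=\pi_Z(C)$ is an expression of the required form, since the restrictions of $C$ to the high blocks have no cuts. In any such expression, the block of $G_r$ is bounded by cuts or by the ends of $\{1,\dots,n\}$, contains no cut and meets $\Top(C)$, while the blocks of the $B_r$ do not meet $\Top(C)$. So the $G_r$ occupy exactly the high blocks. All the blocks are thus determined, and the factors are the restrictions of $C$ to them. \epf

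\begin{thm}\label{free}
If $U$ is admissible and contains $0^*$, then ${\cal A}^U$ is the free dendriform trialgebra generated by its irreducible cells.
\end{thm}

\pf By \cite{LR2}, the free dendriform trialgebra on a set has a basis indexed by planar rooted trees, with an element of the set placed between any two consecutive leaves. In terms of the operations, this basis consists of the monomials defined recursively by
$$t=(t_0\succ G_1\prec t_1)\cdot(G_2\prec t_2)\cdot\ldots\cdot(G_l\prec t_l),\qquad l\geq1,$$
where the $G_r$ are generators and each $t_r$ is a monomial or is omitted. Take the irreducible cells as generators, and define recursively
$$L(t):=\lfloor L(t_0),G_1,L(t_1),\dots,G_l,L(t_l)\rfloor_N,$$
with $N$ indexing the $G_r$. By Lemma \ref{decomp} and induction on the degree, $L$ is a bijection from monomials to cells.

We claim that the value of $t$ in ${\cal A}^U$ is a sum of distinct cells, of which $L(t)$ is the least. Assume this for the $t_r$. By the definition of the three operations, the value of $t$ is the sum of the disjoint sets
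$$\langle B_0,G_1,B_1,\dots,G_l,B_l\rangle_N,$$
where $B_r$ runs over the cells occurring in the value of $t_r$. By Theorem \ref{three}, the least cell of such a set is $\lfloor B_0,G_1,\dots,G_l,B_l\rfloor_N$. This cell is weakly increasing in each $B_r$, and $B_r\geq_BL(t_r)$. The claim follows.

In each degree, the matrix expressing the values of the monomials in terms of cells is therefore unitriangular for the partial order $\leq_B$. So the values of the monomials form a basis of ${\cal A}^U$. \epf

Theorems \ref{three} and \ref{free} apply to all the sets $U_D$, and to the non-polytopal sequence of Example \ref{examples}(4).
\bs

\noi{\bf Final comment.} Theorem \ref{main} settles the interval formula with the endpoints of Palacios and Ronco. When the endpoints are free, Theorem \ref{regular} is exact only if all refinements are allowed. We have not classified the individual sequences whose products are intervals in this weaker sense.

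The interval property does not imply a lattice structure. Let $U$ be the set of words of length one or two. Then $\Sigma_5^U$ is the arrangement of the hyperplanes $x_i=x_j$ with $j-i\in\{2,3\}$, and its open cells form its poset of regions. The least region has five facets while the arrangement has rank four, so this poset is not a lattice, by \cite[Theorem 3.1]{BEZ}. We do not know for which admissible sets the cells form a lattice in every degree.

\end{document}
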